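\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\title{Fixed point complexes and evasiveness of monotone properties of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp conjectured that every nontrivial monotone property of $n$-vertex graphs is evasive. Babai, Banerjee, Kulkarni, and Naik (2010) proved this, for all large~$n$, for properties of graphs with at most $n^{3/2-\varepsilon}$ edges, assuming Chowla's conjecture on the least prime in an arithmetic progression. Shparlinski (2014) obtained the exponent~$5/4$ without any hypothesis. We remove Chowla's conjecture and go beyond the exponent~$3/2$. Namely, we prove that, for all sufficiently large~$n$, every nontrivial monotone property of graphs with at most $n^{1.676}$ edges is evasive. The proof constructs, for every large~$n$, a permutation group to which Smith theory applies and all of whose orbits on pairs are long. We also show that further progress by this method requires shifted primes with larger prime power divisors.
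\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Throughout the paper, $\rS_n$ is the symmetric group of degree~$n$, $E_n$ is the set of two-element subsets of $\{1,\ldots,n\}$, and $P^+(m)$ is the largest prime factor of~$m$, with $P^+(1)=1$. A graph on $\{1,\ldots,n\}$ is identified with its edge set, which is a subset of~$E_n$.

Recall that a \textit{monotone graph property} is an $\rS_n$-invariant family~$K$ of graphs that is closed under deletion of edges. It is \textit{nontrivial} if $\varnothing\in K$ and $E_n\notin K$. Consider deterministic algorithms that decide whether an unknown graph belongs to~$K$ by asking about one pair of vertices at a time. The property is \textit{evasive} if every such algorithm asks about all $\binom n2$ pairs for some graph.

\begin{conj}[Karp, see~\cite{KSS84}]\label{conj_Karp}
Every nontrivial monotone graph property is evasive.
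\end{conj}

In 1984 Kahn, Saks, and Sturtevant~\cite{KSS84} proved this conjecture when $n$ is a prime power. For arbitrary~$n$, Rivest and Vuillemin~\cite{RiVu76} showed that a quadratic number of questions is necessary, and Scheidweiler and Triesch~\cite{ScTr13} raised the bound to $n^2/3-o(n^2)$. Evasiveness itself is known for all large~$n$ only for special classes of properties. Chakrabarti, Khot, and Shi~\cite{CKS01} established it for minor-closed properties. Babai, Banerjee, Kulkarni, and Naik considered the much wider class of properties that are restricted only by the number of edges.

\begin{theorem}[Babai, Banerjee, Kulkarni, Naik~\cite{BBKN10}]\label{thm_BBKN}
Assume Chowla's conjecture that the least prime in a reduced residue class modulo~$m$ is at most $m^{1+o(1)}$. Then, for every $\varepsilon>0$ and all sufficiently large~$n$, every nontrivial monotone property of graphs with at most $n^{3/2-\varepsilon}$ edges is evasive.
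\end{theorem}

Chowla's conjecture is not known to follow even from the Extended Riemann Hypothesis (ERH), under which the exponent obtained in~\cite{BBKN10} is $5/4-\varepsilon$. Shparlinski~\cite{Shp14} made the latter result unconditional. He also reached the exponent~$1.677$, but only for $n$ outside a thin exceptional set. To our knowledge, it has remained open whether the conclusion of Theorem~\ref{thm_BBKN} holds unconditionally. Our main result shows that it does, with a larger exponent, see Table~\ref{table_main}.

\begin{theorem}\label{thm_main}
There is a number~$n_0$ such that, for every $n\ge n_0$, a nontrivial monotone property~$K$ of $n$-vertex graphs is evasive in each of the following two cases:
\begin{enumerate}
\item every graph in~$K$ has at most $n^{1.676}$ edges;
\item every graph not in~$K$ has at least $\binom n2-n^{1.676}$ edges.
\end{enumerate}
\end{theorem}

\begin{table}
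\caption{Numbers of edges up to which evasiveness is established}\label{table_main}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Edges} & \textbf{Values of $n$} & \textbf{Hypothesis} & \textbf{Source}\\
\hline
$n^{5/4-\varepsilon}$ & all large & ERH & \cite{BBKN10}\\
$n^{3/2-\varepsilon}$ & all large & Chowla's conjecture & \cite{BBKN10}\\
$n^{5/4-\varepsilon}$ & all large & none & \cite{Shp14}\\
$n^{1.677-\varepsilon}$ & almost all & none & \cite{Shp14}\\
$n^{1.677-\varepsilon}$ & all large & none & Theorem~\ref{thm_general}\\
\hline
\end{tabular}
\end{table}

The numerical value of the exponent comes from a single result of analytic number theory.

\begin{defin}
A number $\theta\in(0,1)$ is called \textit{attainable} if there is $c>0$ such that, for all sufficiently large~$x$, at least $cx/\log x$ primes $r\le x$ satisfy $P^+(r-1)>r^{\theta}$.
\end{defin}

\begin{theorem}[Baker, Harman~\cite{BaHa98}, cf.~\cite{Shp14}]\label{thm_BH}
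Every $\theta\in(0,0.677)$ is attainable.
\end{theorem}

Earlier, Fouvry~\cite{Fou85} proved that $\theta=2/3$ is attainable, which is already enough to pass the exponent~$3/2$. Theorem~\ref{thm_main} follows from Theorem~\ref{thm_BH} and the next result.

\begin{theorem}\label{thm_general}
Suppose that $\theta$ is attainable and $\gamma<1+\theta$. Then Theorem~\ref{thm_main} holds with $n^{1.676}$ replaced by~$n^{\gamma}$.
\end{theorem}

We do not prove Conjecture~\ref{conj_Karp}. Theorem~\ref{thm_general} says nothing about a property if both it and its Alexander dual contain graphs with a quadratic number of edges.

Our argument resembles the way Gaifullin~\cite[Section~2]{Gai23} restricts the symmetries of $15$-vertex triangulations of~$\mathbb{HP}^2$. He passes to the fixed point complex, whose vertices are orbits. Smith theory and complementarity then force certain unions of orbits to be simplices, and an action is ruled out when a forced simplex is too large for the dimension. Here the comparison runs in the opposite direction: the group is ours to choose, and it rules out small dimension. In the setting of graph properties, this use of fixed points is due to Kahn, Saks, and Sturtevant~\cite{KSS84}. Our groups generalize those used in~\cite{BBKN10} and~\cite{Shp14}, which come from partitions $n=ap+r$ with primes~$p$ and~$r$ such that $r-1$ has a large prime factor~$q$. Finding such a partition is a binary additive problem, and this is the source of the losses in Table~\ref{table_main}.

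The new ingredient is to replace the single prime~$r$ by many primes that share the same~$q$. Exchanging some of these primes for others changes their total by a very small amount. Hence the possible totals contain many short arithmetic progressions, and almost every such progression contains a total that can be completed to~$n$ by a multiple of a large prime.

The paper is organized as follows. Section~\ref{section_fixed} deals with fixed point complexes of graph properties. In Section~\ref{section_groups} we construct a group with long orbits from a partition of~$n$ of a special kind. Sections~\ref{section_intervals} and~\ref{section_sums} contain two independent tools, one analytic and one combinatorial. In Section~\ref{section_partitions} we combine them to find the required partition of every large~$n$ and prove Theorem~\ref{thm_general}. Section~\ref{section_conclude} discusses the limits of the method and open questions.

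\section{Fixed point complexes of graph properties}\label{section_fixed}

A monotone graph property~$K$ is an abstract simplicial complex whose simplices are subsets of~$E_n$. Let $\Gamma\subseteq\rS_n$ be a subgroup. The set of $\Gamma$-fixed points in the geometric realization~$|K|$ is triangulated by the \textit{fixed point complex}~$K^{\Gamma}$, in which
\begin{itemize}
\item the vertices are the barycentres of those $\Gamma$-orbits in~$E_n$ that belong to~$K$,
\item a collection of vertices is a simplex if and only if the union of the corresponding orbits belongs to~$K$.
\end{itemize}

\subsection{Preliminaries}

We need two classical theorems.

\begin{theorem}[Kahn, Saks, Sturtevant~\cite{KSS84}]\label{thm_KSS}
If a nontrivial monotone graph property~$K$ is not evasive, then $|K|$ is nonempty and contractible.
\end{theorem}

\begin{defin}
Let $p$ and~$q$ be primes. A finite group~$\Gamma$ has \textit{type}~$(p,q)$ if it has normal subgroups $P\subseteq H$ such that $P$ is a $p$-group, $H/P$ is cyclic, and $\Gamma/H$ is a $q$-group.
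\end{defin}

\begin{theorem}[Oliver~\cite{Oli75}]\label{thm_Oliver}
Suppose that a group~$\Gamma$ of type~$(p,q)$ acts simplicially on a finite $\F_p$-acyclic complex~$K$. Then $\chi(K^{\Gamma})\equiv1\pmod q$.
\end{theorem}

\begin{remark}
The three factors of~$\Gamma$ correspond to the three steps of the proof. By Smith theory, $K^P$ is $\F_p$-acyclic and hence $\Q$-acyclic. The Lefschetz formula for a generator of~$H/P$ gives $\chi(K^H)=1$. Counting simplices modulo~$q$ gives the congruence.
\end{remark}

\subsection{Forced orbits}

We denote by~$m(\Gamma)$ the smallest length of a $\Gamma$-orbit in~$E_n$.

\begin{propos}\label{propos_orbit}
Suppose that $K$ is a nontrivial monotone graph property that is not evasive, and $\Gamma\subseteq\rS_n$ has type~$(p,q)$. Then there are $\Gamma$-orbits $O,O'\subseteq E_n$ such that $O\in K$ and $E_n\setminus O'\notin K$.
\end{propos}

\begin{proof}
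By Theorems~\ref{thm_KSS} and~\ref{thm_Oliver} we have $\chi(K^{\Gamma})\ne0$. So $K^{\Gamma}$ has a vertex, which gives~$O$. The Alexander dual
$$
K^*=\{G\subseteq E_n : E_n\setminus G\notin K\}
$$
is also a nontrivial monotone graph property. Reversing all answers and the output turns an algorithm for~$K$ into an algorithm for~$K^*$, so $K^*$ is not evasive either. The first assertion applied to~$K^*$ gives~$O'$.
\end{proof}

\begin{cor}\label{cor_orbit}
Suppose that $\Gamma\subseteq\rS_n$ has type~$(p,q)$ and $K$ is a nontrivial monotone graph property. If every graph in~$K$ has fewer than $m(\Gamma)$ edges, or every graph not in~$K$ has more than $\binom n2-m(\Gamma)$ edges, then $K$ is evasive.
\end{cor}

\section{Groups with long orbits}\label{section_groups}

\begin{defin}
Let $q$ be an odd prime. A \textit{$q$-partition} of~$n$ is a representation
\begin{equation}\label{eq_partition}
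n=ap+r_1+\cdots+r_k,
\end{equation}
where $a$ and~$k$ are positive integers, $p<r_1<\cdots<r_k$ are primes, and $r_i\equiv1\pmod q$ for all~$i$.
\end{defin}

\begin{propos}\label{propos_group}
If $n$ has a $q$-partition~\eqref{eq_partition}, then $\rS_n$ contains a subgroup~$\Gamma$ of type~$(p,q)$ with
$$
m(\Gamma)\ge\min\left\{\binom p2,\ r_1q\right\}.
$$
\end{propos}

\begin{proof}
Split the $n$ vertices into blocks $U_1,\ldots,U_a$, each a copy of~$\F_p$, and blocks $W_i=\F_{r_i}$, $i=1,\ldots,k$. Choose elements $\zeta_i\in\F_{r_i}^*$ of order~$q$. Let $\Gamma$ consist of all permutations that act by
$$
z\mapsto\lambda z+u_j\quad\text{on }U_j,\qquad z\mapsto\zeta_i^ez+w_i\quad\text{on }W_i,
$$
where $\lambda\in\F_p^*$, $e\in\Z/q\Z$, $u_j\in\F_p$, and $w_i\in\F_{r_i}$. Thus,
$$
\Gamma\cong\bigl(\F_p^a\rtimes\F_p^*\bigr)\times\bigl((\F_{r_1}\times\cdots\times\F_{r_k})\rtimes\Z/q\Z\bigr).
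$$
Let $P=\F_p^a$, and let $H$ be the subgroup given by $e=0$. Both are normal in~$\Gamma$, and $\Gamma/H$ has order~$q$. The group~$H/P$ is a product of cyclic groups of orders $p-1,r_1,\ldots,r_k$. These orders are pairwise coprime, since the~$r_i$ are distinct primes greater than~$p$. Hence $H/P$ is cyclic, and $\Gamma$ has type~$(p,q)$.

There are three kinds of pairs of vertices.

\textsl{Case 1: the pair meets two blocks.} Translations act on the blocks independently, so the orbit has length at least~$p^2$.

\textsl{Case 2: the pair lies in~$U_j$.} The action on~$U_j$ is doubly transitive, so the orbit has length~$\binom p2$.

\textsl{Case 3: the pair lies in~$W_i$.} The group induced on~$W_i$ consists of affine maps and has odd order~$r_iq$. An element of it that preserves the pair fixes both points and hence is trivial. So the orbit has length $r_iq\ge r_1q$.
\end{proof}

\section{Multiples of large primes in short intervals}\label{section_intervals}

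We write $f\ll g$ for $f=O(g)$. The aim of this section is the following proposition.

\begin{propos}\label{propos_intervals}
For every $\sigma\in(0,1/10)$ there is $\delta>0$ with the following property. Suppose that $X$ is sufficiently large and $X^{1/2}\le Z\le X^{1-2\sigma}$. Then, for all but at most $X^{1-\delta}$ integers $y\in[X,2X]$, the interval $[y-X^{\sigma},y]$ contains a multiple of a prime $p\in(Z,2Z]$.
\end{propos}

We use the standard comparison of short and long averages through Dirichlet polynomials, cf.~\cite{MaRa16}. No novelty is claimed for this method. We give the proof because we need a strong bound for the exceptional set. It is based on two well-known estimates.

The first is the mean value theorem~\cite[Theorem~9.1]{IwKo04}: for $T\ge1$ and any complex numbers~$c_b$,
\begin{equation}\label{eq_mean}
\int_{-T}^{T}\Bigl|\sum_{b\le N}c_bb^{-it}\Bigr|^2dt\ll(T+N)\sum_{b\le N}|c_b|^2.
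\end{equation}

The second is van der Corput's estimate~\cite[Theorems~5.9, 5.11, 5.13]{Tit86}. Let $k\ge2$ and $D=2^{k-1}$. Suppose that a smooth real function~$f$ satisfies $\lambda\le|f^{(k)}|\le h\lambda$ on an interval~$I$ of length at most~$N$, where $N\ge1$. Then
\begin{equation}\label{eq_vdC}
\sum_{a\in I\cap\Z}e^{2\pi if(a)}\ll N\lambda^{1/(2D-2)}+N^{1-2/D}\lambda^{-1/(2D-2)},
\end{equation}
with a constant that depends only on~$k$ and~$h$.

\begin{lemma}\label{lem_zeta}
For every $C\ge1$ there is $\kappa>0$ such that
$$
\sum_{Y<a\le8Y}a^{-1-it}\ll Y^{-\kappa}\qquad\text{whenever }Y\ge2\text{ and }Y^{1/4}\le|t|\le Y^C.
$$
\end{lemma}

\begin{proof}
Choose an integer $k\in[2,C+2]$ with $Y^{-7/4}\le|t|Y^{-k}\le Y^{-1/2}$. On $[Y,8Y]$ the $k$th derivative of $f(z)=-(t/2\pi)\log z$ has order of magnitude~$|t|Y^{-k}$. By~\eqref{eq_vdC}, the sum of~$a^{-it}$ over any subinterval of~$(Y,8Y]$ is
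$$
\ll Y^{1-\frac1{4(D-1)}}+Y^{1-\frac2D+\frac7{8(D-1)}}.
$$
Both exponents are less than~$1$, since $D\ge2$. Partial summation completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propos_intervals}]
All implied constants may depend on~$\sigma$. Put
$$
Y=X^{\sigma/2},\qquad N=\frac{X}{4Y},\qquad\eta_1=\frac{X^{\sigma-1}}4,\qquad\eta_2=Y^{-1/2}.
$$
For large~$X$ we have $1/N\le\eta_1<\eta_2$.

Let $\CB$ be the set of integers $b\in(N,2N]$ that have a prime factor in~$(Z,2Z]$. Each such prime has at least $N/(4Z)$ multiples in~$(N,2N]$. No $b\in\CB$ is divisible by two of these primes, since $Z^2>2N$. So Chebyshev's estimate gives
$$
\beta=\sum_{b\in\CB}\frac1b\gg\frac1{\log X}.
$$
For $\eta>0$ and real~$u$, define
$$
g_{\eta}(u)=\frac1{\eta}\sum_{\substack{Y<a\le8Y,\ b\in\CB\\ u-\eta\le\log(ab)\le u}}\frac1{ab}.
$$

\textsl{Step 1: the long average is large.} Suppose that $u\in[\log X,\log2X]$ and $b\in\CB$. Then $A=e^u/b$ lies in~$[2Y,8Y]$. The interval $[Ae^{-\eta_2},A]$ is contained in~$(Y,8Y]$ and contains at least $A\eta_2/4$ integers~$a$. Each of them contributes at least $1/(\eta_2Ab)$ to~$g_{\eta_2}(u)$. Therefore
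\begin{equation}\label{eq_long}
g_{\eta_2}(u)\ge\beta/4.
\end{equation}

\textsl{Step 2: the two averages are close in mean square.} Put
$$
F(t)=\sum_{Y<a\le8Y}a^{-1-it},\qquad G(t)=\sum_{b\in\CB}b^{-1-it},\qquad\psi(z)=\int_0^1e^{-izv}\,dv.
$$
The Fourier transform of~$g_{\eta}$ is $F(t)G(t)\psi(\eta t)$. By Plancherel's theorem,
\begin{equation}\label{eq_Planch}
\int_{-\infty}^{\infty}|g_{\eta_1}(u)-g_{\eta_2}(u)|^2\,du=\frac1{2\pi}\int_{-\infty}^{\infty}|F(t)G(t)|^2\,|\psi(\eta_1t)-\psi(\eta_2t)|^2\,dt.
\end{equation}
We have $F(t)\ll1$, $G(t)\ll1$, $|\psi(z)-1|\le|z|$, and $|\psi(z)|\le\min\{1,2/|z|\}$. In particular,
$$
|\psi(\eta_1t)-\psi(\eta_2t)|^2\ll w(t)=\min\bigl\{1,(\eta_1t)^{-2}\bigr\}.
$$
Split the right-hand side of~\eqref{eq_Planch} into three ranges.
\begin{itemize}
\item If $|t|\le Y^{1/4}$, then $|\psi(\eta_1t)-\psi(\eta_2t)|\le2\eta_2|t|\le2Y^{-1/4}$. This range contributes $O(Y^{-1/4})$.
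\item If $Y^{1/4}\le|t|\le X^2$, then $F(t)\ll Y^{-\kappa}$ by Lemma~\ref{lem_zeta} with $C=4/\sigma$. Applying~\eqref{eq_mean} with $T=2^j/\eta_1$, we get
$$
\int_{-\infty}^{\infty}|G(t)|^2w(t)\,dt\ll\sum_{j\ge0}4^{-j}\left(\frac{2^j}{\eta_1N}+1\right)\ll1.
$$
So this range contributes $O(Y^{-2\kappa})$.
\item The range $|t|\ge X^2$ contributes $O(\eta_1^{-2}X^{-2})=O(X^{-2\sigma})$.
\end{itemize}
Hence the integral~\eqref{eq_Planch} is $O(X^{-2\delta})$ for some $\delta=\delta(\sigma)\in(0,1/2)$.

\textsl{Step 3: the exceptional integers.} Suppose that $y\in[X+1,2X]$ is an integer such that $[y-X^{\sigma},y]$ contains no multiple of a prime from~$(Z,2Z]$. For $u\in[\log(y-1),\log y]$ we have
$$
e^{u-\eta_1}\ge y-1-2X\eta_1\ge y-X^{\sigma}.
$$
Every product~$ab$ with $b\in\CB$ is a multiple of such a prime, so $g_{\eta_1}(u)=0$. This interval of values of~$u$ has length at least~$1/(2X)$. By~\eqref{eq_long}, it contributes at least $\beta^2/(32X)$ to the left-hand side of~\eqref{eq_Planch}. The intervals for different~$y$ do not overlap. Thus the number of exceptional integers in~$[X,2X]$ is $O(X^{1-2\delta}\log^2X)$, which is at most~$X^{1-\delta}$ for large~$X$.
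\end{proof}

\section{Sums of primes from one progression}\label{section_sums}

In this section we show that the sums of distinct elements of a fairly dense set of primes congruent to~$1$ modulo~$q$ contain many arithmetic progressions with a difference that is independent of the size of~$q$.

\begin{lemma}\label{lem_sums}
The $j$-element subsets of a set of $w\ge j$ integers have at least $j(w-j)+1$ different sums.
\end{lemma}

\begin{proof}
Start with the $j$ smallest elements. Move the largest of them up to the largest element of the set, one position at a time. Then move the second largest up to the second largest element of the set, and so on. There are $j(w-j)$ moves, and each increases the sum.
\end{proof}

\begin{lemma}\label{lem_exchange}
Let $q$ and~$J$ be positive integers. Suppose that $R'$ is a set of integers in~$(1,x]$ that are congruent to~$1$ modulo~$q$, and
$$
|R'|\ge\max\left\{\frac{8x}{qJ},\ 2J\right\}.
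$$
Then there are disjoint subsets $A,B\subset R'$, each with at most $J$ elements, such that
\begin{equation}\label{eq_exchange}
\sum_{r\in A}r-\sum_{r\in B}r=|A|-|B|\in\{1,\ldots,J\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=|R'|$, and assign to each $r\in R'$ the positive integer $(r-1)/q\le x/q$. Let $\Sigma_j$ be the set of sums of $j$ distinct numbers of this form. The sets $\Sigma_1,\ldots,\Sigma_J$ lie in~$[1,Jx/q]$. By Lemma~\ref{lem_sums} we have $|\Sigma_j|>jw/2$, so
$$
|\Sigma_1|+\cdots+|\Sigma_J|>\frac{J^2w}4\ge\frac{2Jx}q.
$$
Hence two of these sets intersect. This gives subsets $A,B\subset R'$ with $|B|<|A|\le J$ and
$$
\sum_{r\in A}(r-1)=\sum_{r\in B}(r-1).
$$
It remains to remove their common elements.
\end{proof}

\begin{propos}\label{propos_sums}
Let $n$, $q$, $J$, and~$M$ be positive integers. Suppose that $R$ is a set of primes in~$(J,x]$ that are congruent to~$1$ modulo~$q$, and
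\begin{equation}\label{eq_rich}
|R|\ge\max\left\{\frac{16x}{qJ},\ 12J^2M\right\}.
\end{equation}
Then there are an integer $d\in\{1,\ldots,J\}$ and a set~$S$ of at least $M|R|/4$ integers such that every $s\in S$ has the following properties:
\begin{enumerate}
\item $s\equiv n\pmod d$;
\item each of the numbers $s,s+d,\ldots,s+Md$ is the sum of a nonempty set of at most $4JM$ primes from~$R$;
\item $s-k$ is a positive multiple of~$q$ for some integer $k\in[2JM,2JM+J)$.
\end{enumerate}
\end{propos}

\begin{proof}
Apply Lemma~\ref{lem_exchange} $JM$ times, each time to the set of primes not used before. This is possible, since at most $2J^2M\le|R|/2$ primes are used in total. Among the resulting pairs of sets there are $M$ pairs $(A_1,B_1),\ldots,(A_M,B_M)$ with the same difference~$d$ in~\eqref{eq_exchange}. Let $s_0$ be the sum, and $k_0$ the number, of the primes in $B_1\cup\cdots\cup B_M$. Then $k_0\le JM$.

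At least $|R|/2$ primes remain unused. So there is a set~$R_0$ of unused primes, all in one residue class~$\rho$ modulo~$d$, with
$$
|R_0|\ge\frac{|R|}{2J}\ge6JM.
$$
These primes exceed~$d$, so $\rho$ is invertible modulo~$d$. Hence there is an integer~$j$ with
$$
2JM\le k_0+j<2JM+d,\qquad s_0+j\rho\equiv n\pmod d.
$$
It satisfies $JM\le j\le3JM\le|R_0|/2$.

Let $S$ consist of all numbers $s_0+s'$, where $s'$ is the sum of a $j$-element subset of~$R_0$. By Lemma~\ref{lem_sums},
$$
|S|\ge\frac{j|R_0|}2\ge\frac{M|R|}4.
$$
Property~(1) holds by the choice of~$j$. Each $s\in S$ is a sum of $k=k_0+j$ distinct primes congruent to~$1$ modulo~$q$, which gives~(3). Replacing $B_1,\ldots,B_i$ by $A_1,\ldots,A_i$ increases both the sum and the number of summands by~$id$. Since $k+Md\le4JM$, we obtain~(2).
\end{proof}

\section{Existence of $q$-partitions}\label{section_partitions}

Proposition~\ref{propos_sums} needs progressions that contain many primes. So we must discard the primes~$r$ for which $P^+(r-1)$ is too close to~$r$. The following standard estimate allows us to do this.

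\begin{lemma}\label{lem_sieve}
There is an absolute constant~$C_0$ such that, for every $\tau\in(0,1/2)$ and all sufficiently large~$x$, at most $C_0\tau x/\log x$ primes $r\le x$ satisfy $P^+(r-1)>x^{1-\tau}$.
\end{lemma}

\begin{proof}
Such a prime has the form $r=mq+1$ with $q$ prime and $m<x^{\tau}$. By the upper bound sieve~\cite[Theorem~3.12]{HaRi74}, the number of primes $q\le x/m$ for which $mq+1$ is prime is
$$
\ll\frac{x}{\varphi(m)\log^2(x/m)}\ll\frac{x}{\varphi(m)\log^2x}
$$
uniformly in~$m$, where $\varphi$ is Euler's function. Now sum over~$m$, using the estimate $\sum_{m\le z}1/\varphi(m)\ll\log z$ for $z\ge2$.
\end{proof}

\begin{propos}\label{propos_partition}
Suppose that $\theta$ is attainable and $\sigma>0$ is sufficiently small. Then every sufficiently large~$n$ has a $q$-partition~\eqref{eq_partition} with
$$
p>n^{1-3\sigma},\qquad r_1>n^{1-2\sigma},\qquad q>n^{\theta-2\sigma}.
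$$
\end{propos}

\begin{proof}
Let $c$ be the constant from the definition of attainability. Fix $\tau\in(0,1/2)$ with $C_0\tau\le c/4$, and suppose that $\sigma<\min\{1/10,\tau/4\}$. By Mertens' theorem, there is a constant $C_1=C_1(\theta)$ such that, for large~$n$, the sum of~$1/q$ over the primes $q\in[n^{\theta/2},n]$ is at most~$C_1$. Put
$$
L=\log n,\qquad J=\left\lceil\frac{64C_1L}c\right\rceil,\qquad M=\lceil n^{\sigma}\rceil,\qquad x=\frac n{8JM}.
$$
In what follows $n$ is large, and implied constants do not depend on~$n$. In particular, $J\ll L$ and $x/L^2>n^{1-2\sigma}$.

\textsl{Step 1: progressions with many primes.} Let $\CQ$ be the set of primes~$q$ with
$$
(x/L^2)^{\theta}<q\le x^{1-\tau}.
$$
Every $q\in\CQ$ is odd and exceeds both $n^{\theta-2\sigma}$ and~$n^{\theta/2}$. Let $R_q$ be the set of primes $r\in(x/L^2,x]$ with $r\equiv1\pmod q$.

At least $cx/\log x$ primes $r\le x$ satisfy $P^+(r-1)>r^{\theta}$. At most $x/L^2$ of them are at most~$x/L^2$. By Lemma~\ref{lem_sieve}, at most $cx/(4\log x)$ of them satisfy $P^+(r-1)>x^{1-\tau}$. Each of the others lies in~$R_q$ for $q=P^+(r-1)\in\CQ$. Hence
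$$
\sum_{q\in\CQ}|R_q|\ge\frac{cx}{2L}.
$$
Call $q\in\CQ$ \textit{rich} if $|R_q|\ge16x/(qJ)$. The other~$q$ contribute at most $16C_1x/J\le cx/(4L)$ to this sum. Therefore
\begin{equation}\label{eq_rich_sum}
\sum_{q\text{ rich}}|R_q|\ge\frac{cx}{4L}.
\end{equation}

\textsl{Step 2: many short progressions with the same difference.} For a rich~$q$ we have $x/q\ge x^{\tau}\ge n^{2\sigma}$, so $|R_q|\ge16n^{2\sigma}/J\ge12J^2M$. Thus \eqref{eq_rich} holds for~$R_q$, and Proposition~\ref{propos_sums} gives an integer $d_q\le J$ and a set~$S_q$. By property~(2) in that proposition, every $s\in S_q$ satisfies
\begin{equation}\label{eq_half}
0<s<s+Md_q\le4JMx=n/2.
\end{equation}
By~\eqref{eq_rich_sum},
$$
\sum_{q\text{ rich}}|S_q|\ge\frac M4\cdot\frac{cx}{4L}=\frac{cn}{128JL}\gg\frac n{L^2}.
$$
There are at most $J$ possible values of~$d_q$. So one value~$d$ satisfies
$$
\sum_{q\text{ rich},\ d_q=d}|S_q|\gg\frac n{L^3}.
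$$

Let $S$ be the union of the sets~$S_q$ in the last sum. If $s\in S_q$, then by property~(3) the prime~$q$ divides one of at most $J$ positive integers $s-k\le n$ with $2JM\le k<2JM+J$. Each of these integers has at most $2/\theta$ prime factors exceeding~$n^{\theta/2}$. So a given~$s$ lies in at most $2J/\theta$ of the sets~$S_q$, and
$$
|S|\gg\frac n{L^4}.
$$

\textsl{Step 3: completion by a multiple of a large prime.} Put $X=n/(2d)$ and $Z=n^{1-3\sigma}$. Since $d\le J$, we have $X^{1/2}\le Z\le X^{1-2\sigma}$. By property~(1) and~\eqref{eq_half}, the numbers $y=(n-s)/d$ with $s\in S$ are distinct integers in~$[X,2X]$. Their number exceeds the bound~$X^{1-\delta}$ for the exceptional set in Proposition~\ref{propos_intervals}. Also $X^{\sigma}\le M$. Hence there are $s\in S$, an integer $i\in[0,M]$, and a prime $p\in(Z,2Z]$ that divides
$$
d\left(\frac{n-s}d-i\right)=n-(s+id).
$$
This number is positive by~\eqref{eq_half}, so it equals~$ap$ with $a\ge1$. Choose a rich~$q$ with $d_q=d$ and $s\in S_q$. By property~(2), $s+id$ is a sum of distinct primes $r_1<\cdots<r_k$ from~$R_q$. Finally,
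$$
r_1>x/L^2>n^{1-2\sigma}>2Z\ge p.
$$
Thus $n=ap+r_1+\cdots+r_k$ is a $q$-partition with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Choose $\sigma>0$ so small that Proposition~\ref{propos_partition} applies and both $2-6\sigma$ and $1+\theta-4\sigma$ exceed~$\gamma$. By Propositions~\ref{propos_partition} and~\ref{propos_group}, for every sufficiently large~$n$ the group~$\rS_n$ contains a subgroup~$\Gamma$ of type~$(p,q)$ with
$$
m(\Gamma)\ge\min\left\{\tfrac13n^{2-6\sigma},\ n^{1+\theta-4\sigma}\right\}>n^{\gamma}.
$$
The theorem now follows from Corollary~\ref{cor_orbit}.
\end{proof}

\section{Concluding remarks and open questions}\label{section_conclude}

Theorem~\ref{thm_KSS} holds for every nontrivial monotone Boolean function, and an orbit of ordered pairs is at least as long as the corresponding orbit of unordered pairs. So Theorems~\ref{thm_main} and~\ref{thm_general} also hold for directed graphs without loops, with $\binom n2$ replaced by~$n(n-1)$.

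It is expected that every $\theta<1$ is attainable. By Theorem~\ref{thm_general}, this would give evasiveness for properties of graphs with at most $n^{2-\varepsilon}$ edges. Conversely, a better choice of groups cannot replace information on shifted primes. For $n\ge3$, let $\Lambda(n)$ be the largest prime power that divides $r-1$ for some prime $r\le n$.

\begin{propos}\label{propos_limit}
Suppose that $n\ge3$ is squarefree and $\Gamma\subseteq\rS_n$ has type~$(p,q)$. Then
$$
m(\Gamma)\le n\cdot\max\{P^+(n),\Lambda(n)\}.
$$
\end{propos}

\begin{proof}
It suffices to find a nonempty $\Gamma$-invariant graph with at most this number of edges. Let $P\subseteq H$ be as in the definition of type~$(p,q)$, and let $V$ be the set of vertices fixed by~$P$. The set~$V$ is $\Gamma$-invariant.

If $V$ is empty, then $p$ divides~$n$. Since $p^2$ does not, some $P$-orbits have length exactly~$p$. Take the union of the complete graphs on all such orbits. If $V$ consists of one vertex, take the star centred at it.

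Suppose that $|V|\ge2$, and let $\overline\Gamma$ and~$\overline H$ be the permutation groups induced on~$V$. Then $\overline H$ is cyclic and $\overline\Gamma/\overline H$ is a $q$-group. If $\overline\Gamma$ is trivial, take any single edge in~$V$. Otherwise, we claim that some element $g\ne1$ of~$\overline\Gamma$ has at most $\Lambda(n)$ conjugates. If $\overline H$ is trivial, a nontrivial central element will do. If not, take $g\in\overline H$ of prime order $r\le n$. Then $\overline\Gamma$ acts on~$\langle g\rangle$ by conjugation through a $q$-subgroup of~$\F_r^*$, whose order is at most~$\Lambda(n)$. This proves the claim. The required graph consists of all pairs~$\{v,g'v\}$ with $v\in V$, $g'$ conjugate to~$g$, and $g'v\ne v$.
\end{proof}

If $n$ is the product of the first few primes, then $P^+(n)=O(\log n)$. Hence Corollary~\ref{cor_orbit} can give an exponent $\gamma>1$ for all large~$n$ only if $\Lambda(n)\ge n^{\gamma-1}$ for all large~$n$ of this form. Theorem~\ref{thm_general} is a converse under the stronger assumption that a positive proportion of shifted primes have such large prime divisors.

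\begin{question}
Can one prove, without any information on shifted primes, that every nontrivial monotone property of graphs with $o(n^2)$ edges is evasive for large~$n$?
\end{question}

Chowla's conjecture is also used in~\cite{BBKN10} to show that, for any fixed graph with at least one edge, the property of not containing it is evasive for all large~$n$. Our groups do not give this result. If the forbidden graph is not bipartite, then the orbits between two blocks are simplices, and the fixed point complex is no longer empty.

\begin{question}
Can Chowla's conjecture be removed from this result as well?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBKN10}
L.~Babai, A.~Banerjee, R.~Kulkarni, V.~Naik, \textit{Evasiveness and the distribution of prime numbers}, Proc. STACS 2010, 71--82; arXiv:1001.4829.

\bibitem{BaHa98}
R.\,C.~Baker, G.~Harman, \textit{Shifted primes without large prime factors}, Acta Arith. \textbf{83} (1998), 331--361.

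\bibitem{CKS01}
A.~Chakrabarti, S.~Khot, Y.~Shi, \textit{Evasiveness of subgraph containment and related properties}, SIAM J. Comput. \textbf{31} (2001), 866--875.

\bibitem{Fou85}
\'E.~Fouvry, \textit{Th\'eor\`eme de Brun--Titchmarsh; application au th\'eor\`eme de Fermat}, Invent. Math. \textbf{79} (1985), 383--407.

\bibitem{Gai23}
A.\,A.~Gaifullin, \textit{New examples and partial classification of $15$-vertex triangulations of the quaternionic projective plane}, arXiv preprint, November 2023.

\bibitem{HaRi74}
H.~Halberstam, H.-E.~Richert, \textit{Sieve methods}, Academic Press, London, 1974.

\bibitem{IwKo04}
H.~Iwaniec, E.~Kowalski, \textit{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{KSS84}
J.~Kahn, M.~Saks, D.~Sturtevant, \textit{A topological approach to evasiveness}, Combinatorica \textbf{4} (1984), 297--306.

\bibitem{MaRa16}
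K.~Matom\"aki, M.~Radziwi\l\l, \textit{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem{Oli75}
R.~Oliver, \textit{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

\bibitem{RiVu76}
R.\,L.~Rivest, J.~Vuillemin, \textit{On recognizing graph properties from adjacency matrices}, Theoret. Comput. Sci. \textbf{3} (1976), 371--384.

\bibitem{ScTr13}
R.~Scheidweiler, E.~Triesch, \textit{A lower bound for the complexity of monotone graph properties}, SIAM J. Discrete Math. \textbf{27} (2013), 257--265.

\bibitem{Shp14}
I.\,E.~Shparlinski, \textit{Evasive properties of sparse graphs and some linear equations in primes}, Theoret. Comput. Sci. \textbf{547} (2014), 117--121.

\bibitem{Tit86}
E.\,C.~Titchmarsh, \textit{The theory of the Riemann zeta-function}, 2nd ed., Clarendon Press, Oxford, 1986.

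\end{thebibliography}

\end{document}
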